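\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\red}[1]{\big[#1\big]^{\mathrm{red}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ahat}{\widehat{A}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\title{Failure of the Multiple Cover Formula\\ for Generalized Kummer Varieties and O'Grady Sixfolds}
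\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiple cover formula, conjectured for varieties of $K3^{[n]}$ type, recovers all reduced Gromov--Witten invariants from those of primitive curve classes. We prove that it does not extend to all hyperk\"ahler varieties: it is false for generalized Kummer varieties in every dimension at least four, and for O'Grady sixfolds. In the Kummer case, we compute the count of elliptic curves with fixed $j$-invariant in all multiples of the exceptional class, and we find the exact weights relating it to primitive classes. Finally, we show that the defect comes entirely from the cohomology attached to the torsion points of the abelian surface.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 14N35; 14J42; 14C05.

\section{Introduction}

\subsection{Setting}

This paper studies how the reduced Gromov--Witten invariants of a hyperk\"ahler variety depend on the divisibility of the curve class. We work with the following data:
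\begin{itemize}\itemsep=0pt
\item $X$ is a complex projective irreducible hyperk\"ahler variety of dimension $2n$;
\item $\beta$ is a non-zero class in $H_2(X,\ZZ)$, always taken modulo torsion;
\item $\beta^2\in\QQ$ is its Beauville--Bogomolov square, and $[\beta]\in H_2(X,\ZZ)/H^2(X,\ZZ)$ is its \textit{residue}.
\end{itemize}
The space of stable maps $\Mbar_{g,r}(X,\beta)$ has a reduced virtual class of dimension $(2n-3)(1-g)+r+1$. In particular, we have a \textit{two-point cycle} $Z_\beta$ of dimension $2n$ in $X\times X$, and a number $I(\beta)$:
\[
Z_\beta=\ev_*\red{\Mbar_{0,2}(X,\beta)},\qquad I(\beta)=\int_{X\times X}Z_\beta\cdot\Delta_X.
\]
By the Lefschetz formula, $I(\beta)$ is the supertrace of $Z_\beta$ on $H^\bullet(X,\QQ)$. It is also the virtual count of elliptic curves with fixed $j$-invariant: by the splitting and divisor axioms, the genus $1$ invariant with the point class of $\Mbar_{1,1}$ and a divisor $D$ as insertions is $(D\cdot\beta)I(\beta)$.

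\subsection{The multiple cover formula}

A \textit{primitive model} of $\beta$ is a primitive Hodge class $\beta'$ on a projective deformation $X'$ of $X$ with the same square as $\beta$, the same residue up to sign and parallel transport, and non-negative degree on some ample class.

For $X$ of $K3^{[n]}$ type, Oberdieck \cite{Ob} conjectured that an invariant in class $\beta$ with an insertion $\alpha\in H^{2a}(\Mbar_{g,r})$ is a sum over the divisors $d|\beta$. The term indexed by $d$ is the corresponding invariant of a primitive model $(\beta/d)'$, with weight $\pm d^{3g-3+r-a}$. Any choice of models is allowed. For the numbers $I(\beta)$, this reads
\begin{equation}\label{eq-MC}\tag{MC}
I(\beta)=\sum_{d|\beta}\frac{\varepsilon_d}{d}\,I\big((\beta/d)'\big),\qquad \varepsilon_d=(-1)^{[\beta]+[\beta/d]}.
\end{equation}

For K3 surfaces, the conjecture goes back to \cite{OP1}. It contains the independence of divisibility in the Yau--Zaslow and Katz--Klemm--Vafa formulas, proved in \cite{KMPS,PT}. The same rule is expected for abelian surfaces \cite{BOPY,Ob}, where Blomme and Carocci \cite{BC} proved it for a large class of insertions. For both kinds of surfaces, Oberdieck and Pandharipande \cite{OP2} reduced it to a GW/PT correspondence in families.

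Since the formula involves only the Beauville--Bogomolov lattice, it is natural to ask whether it holds for every hyperk\"ahler variety. We answer this question in the negative. Our results do not affect the conjecture for $K3^{[n]}$ type.

\subsection{Generalized Kummer varieties}

Let $A$ be an abelian surface, let $N\geqslant 3$, and let $K\subset\Hilb^N(A)$ be the generalized Kummer variety, of dimension $2N-2$. Residues lie in $\ZZ/2N\ZZ$, so that the sign $\varepsilon_d$ still makes sense. Let $\ell$ be the class of a general fiber of the exceptional divisor of the Hilbert--Chow morphism. For every $k\geqslant 1$, we construct a primitive model $\beta_k$ of $k\ell$, with $\beta_1=\ell$.

\subsubsection{The weights of the primitive classes}

We write $\sigma_s(a)=\sum_{d|a}d^s$.

\begin{theom}[Theorems \ref{theo-exceptional}, \ref{theo-primitive} and \ref{theo-failure}]
For $m\geqslant 1$ and $k\geqslant 2$, we have
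\[
I(m\ell)=\frac{(-1)^mN^4}{m}\Big(\sigma_1(N)-\sigma_2\big(\gcd(m,N)\big)\Big),\qquad
I(\beta_k)=\begin{cases}(-1)^{k-1}N^4/k&\text{if }k|N,\\ 0&\text{otherwise.}\end{cases}
\]
Consequently,
\[
m\,I(m\ell)=\sum_{k|m}(-1)^{m+k}\,k^3\,I(\beta_k),
\]
whereas \eqref{eq-MC} predicts the weight $k$ instead of $k^3$. Formula \eqref{eq-MC} holds for $m\ell$ if and only if $m$ and $N$ are coprime.
\end{theom}

Replacing $1/d$ in \eqref{eq-MC} by another function of $d$ does not repair the formula (Corollary~\ref{coro-weights}).

\subsubsection{The role of torsion points}

The variety $K$ is defined by the relation $\sum\mu_ix_i=0$ on zero-cycles. If the multiplicities $\mu_i$ have a common divisor $k$, then $\sum\frac{\mu_i}{k}x_i$ is a $k$-torsion point of $A$, and the corresponding stratum splits into $k^4$ pieces. The matching stratum for the primitive class $\beta_k$ has only $k^2$ pieces. This is the origin of the extra factor $k^2$.

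To make this precise, recall that our varieties are Albanese fibers of moduli spaces of sheaves. We call \textit{invariant cohomology} the part of the cohomology restricted from the moduli space. For $K$, it is the part fixed by the translations by $N$-torsion points. Let $I^\inv(\beta)$ be the supertrace of $Z_\beta$ on this part.

\begin{theom}[Theorem \ref{theo-invariant}]
The numbers $I^\inv$ satisfy \eqref{eq-MC} for all the classes $m\ell$.
\end{theom}

\subsection{O'Grady sixfolds}

The other known deformation type built from abelian surfaces also violates the formula. Here the group of residues is not cyclic, so we allow both signs.

\begin{theom}[Theorem \ref{theo-OG6}]
There is a variety of $OG6$ type with a curve class of divisibility $2$ for which \eqref{eq-MC} fails, whatever the signs $\varepsilon_1,\varepsilon_2\in\{\pm1\}$.
\end{theom}

\subsection{Method and earlier work}

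All the classes that we use are contracted by semismall morphisms. The two-point cycle then acts by a scalar on each summand of the decomposition theorem, and $I(\beta)$ is a weighted sum of Euler characteristics.

For the classes $m\ell$, the summands are those of G\"ottsche and Soergel \cite{GS}, and the scalars come from the formula of Okounkov and Pandharipande \cite{OkP} for $\Hilb^N(\CC^2)$. We realize $\beta_k$ as the class of a line in a fiber of the Gieseker--Uhlenbeck morphism in rank $k$. In that case, the scalars are eigenvalues of a product of two of Baranovsky's operators \cite{Bar}, as in the formula of Maulik and Okounkov \cite{MO} for instantons. We only need degree one and give a direct proof.

Invariants of primitive classes on Kummer fourfolds are studied in \cite{COT}. Weights depending on torsion also occur in the multiple cover formula conjectured for abelian threefolds in \cite{BOPY}, and the term $\sigma_2(\gcd(m,N))$ appears in the Donaldson--Thomas computation of \cite{OS}. We do not use these three works.

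\subsection{Future directions}

We do not obtain a corrected formula for all curve classes: our computations concern classes of negative square. Theorem \ref{theo-invariant} suggests that the usual formula should be tested on the orbifold quotient of $K$ by the $N$-torsion points rather than on $K$ itself. It would also be interesting to decide the case of $OG10$ type.

\section{Contracted curves and semismall maps}

\subsection{Recollection on semismall maps}\label{sec-semismall}

Let $X$ be a smooth quasi-projective symplectic variety of dimension $2n$, and let $\pi\colon X\to Y$ be a projective birational morphism. We assume that $Y$ is a finite disjoint union of irreducible locally closed strata $S$ such that the fibers over $S$ are irreducible of dimension $\frac12\operatorname{codim}S$. The irreducible components of $X\times_YX$ of dimension $2n$ are then indexed by the strata, and we denote them by $\St_S$.

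We use the following form of the decomposition theorem, see \cite{dCM} and \cite[Chapter 8]{CG}:
\begin{equation}\label{eq-decomposition}
H^\bullet(X,\QQ)=\bigoplus_S IH^{\bullet-\operatorname{codim}S}\big(\overline S,\QQ\big).
\end{equation}
A linear combination $Z$ of the $\St_S$ acts on the summand indexed by $S$ by a scalar $z(S)$. This scalar is the eigenvalue of the convolution with $Z$ on the fundamental class of a general fiber over $S$.

We write $\chi$ for the Euler characteristic of intersection cohomology. It is unchanged by finite birational morphisms, and it is the usual Euler characteristic for varieties with quotient singularities. If $X$ is projective, we thus have
\begin{equation}\label{eq-trace}
\int_{X\times X}Z\cdot\Delta_X=\sum_S z(S)\,\chi\big(\overline S\big).
\end{equation}
This applies to $Z_\beta$ as soon as $\beta$ has degree $0$ on the pullback of an ample class of $Y$, since $Z_\beta$ is then supported on $X\times_YX$. We denote the corresponding scalars by $z_\beta(S)$.

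\subsection{Projective bundles}

\begin{lem}\label{lem-projective-bundle}
Assume that the preimage of a dense open subset of $S$, with its reduced structure, is a $\PP^r$-bundle $P$, where $r\geqslant1$. Let $\gamma$ be the class of a line in a fiber.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The cycle $\St_S$ acts on the summand indexed by $S$ by $(-1)^r(r+1)$.
\item[$(2)$] The coefficient of $\St_S$ in $Z_{d\gamma}$ is $(-1)^{(r+1)(d-1)}/d$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the base of $P$ is smooth. As $\PP^r$ has no holomorphic forms of positive degree, the symplectic form restricts on $P$ to a pullback from the base. Since $P$ has codimension $r$, its normal bundle is therefore the relative cotangent bundle. The self-intersection formula gives (1), because $\int c_r(\Omega_{\PP^r})=(-1)^r(r+1)$.

Let $f\colon C\to\PP^r$ be a genus $0$ stable map of degree $d$ to a fiber. The Euler sequence gives $H^0(f^*\Omega_{\PP^r})=0$ and
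\[
0\to\CC\to H^1(f^*\Omega_{\PP^r})\to H^1(f^*\O(-1))^{\oplus(r+1)}\to0.
\]
Hence, the smooth space of maps to the fibers of $P$ is open in $\Mbar_{0,2}(X,d\gamma)$, and its obstruction bundle is $H^1(f^*\Omega_{\PP^r})$. The reduced class is the Euler class of the kernel of a surjection from this bundle to the trivial line bundle. The coefficient we look for is thus
\[
\int_{\Mbar_{0,2}(\PP^r,d)}\ev_1^*(\pt)\,\ev_2^*(\pt)\;e\big(H^1(f^*\O(-1))^{\oplus(r+1)}\big).
\]
By the multiple cover formula for simple flops \cite[Theorem 0.2]{LLW}, this integral is equal to $(-1)^{(r+1)(d-1)}/d$.
\end{proof}

\subsection{Sums of points on an abelian surface}

For a partition $\mu$, we denote by $|\mu|$ its size, by $l(\mu)$ its length, and by $m_i(\mu)$ the number of parts equal to $i$. Let $s(D)\in A$ be the sum of a zero-cycle $D$. We set
\[
A^{(\mu)}=\prod_i\Sym^{m_i(\mu)}A,\qquad s_\mu\colon\ (D_i)\in A^{(\mu)}\longmapsto\sum_i i\,s(D_i)\in A,\qquad A^{(\mu)}_0=s_\mu^{-1}(0).
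\]
If $\mu$ is non-empty, all the fibers of $s_\mu$ are translates of $A_0^{(\mu)}$. These spaces have quotient singularities. The following lemma is the classical computation behind the Euler characteristic of $K$, see \cite{GS}.

\begin{lem}\label{lem-euler}
Let $\mu$ be a non-empty partition. Then $\chi\big(A^{(\mu)}\big)=0$, and
\[
\chi\big(A_0^{(\mu)}\big)=\begin{cases}k^4j^3&\text{if $\mu$ consists of $j$ parts equal to $k$,}\\ 0&\text{if $\mu$ has two different parts.}\end{cases}
\]
In particular,
\begin{equation}\label{eq-euler-sums}
\sum_{|\mu|=a}\chi\big(A_0^{(\mu)}\big)=a^3\sigma_1(a),\qquad
\sum_{|\mu|=a}m_k(\mu)\,\chi\big(A_0^{(\mu)}\big)=\begin{cases}a^4&\text{if }k|a,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}

\begin{proof}
A projective variety on which $A$ acts with finite stabilizers has topological Euler characteristic $0$, by the Lefschetz formula applied to a non-torsion element. This covers $A^{(\mu)}$. If $\mu$ has two different parts $i$ and $i'$, it also covers $A_0^{(\mu)}$: let $x\in A$ translate $D_i$ by $i'm_{i'}(\mu)x$ and $D_{i'}$ by $-im_i(\mu)x$.

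Assume that $\mu$ consists of $j$ parts equal to $k$. The condition on $D\in\Sym^jA$ is that $s(D)$ is a $k$-torsion point. Thus, $A^{(\mu)}_0$ is a disjoint union of $k^4$ copies of $B/\mathfrak S_j$, where $B\subset A^j$ is the kernel of the sum. The Euler characteristic of $B/\mathfrak S_j$ is the average of those of the fixed loci. A $j$-cycle has $j^4$ fixed points, and any other permutation fixes a subgroup of positive dimension. The average is $j^3$, and \eqref{eq-euler-sums} follows.
\end{proof}

\section{Multiples of the exceptional class}

The Hilbert--Chow morphism $\Hilb^N(A)\to\Sym^NA$ satisfies the assumptions of Section \ref{sec-semismall}. Its strata are indexed by the partitions $\mu$ of $N$, which record the multiplicities of a cycle. The same holds for its restriction to $K$, except that the locus indexed by $\mu$ may have several components. The closure of this locus is the image of $A_0^{(\mu)}$ by a finite birational morphism.

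\begin{prop}\label{prop-scalars-hilb}
On $\Hilb^N(A)$ and on $K$, the cycle $Z_{m\ell}$ acts on every summand indexed by $\mu$ by
\[
z_{m\ell}(\mu)=\frac{(-1)^m}{m}\bigg(N-\sum_{k|m}k^2m_k(\mu)\bigg).
\]
\end{prop}

\begin{proof}
We start with $\Hilb^N(\CC^2)$, with torus weights $t_1$, $t_2$. Let $D$ be the tautological divisor, so that $D\cdot\ell=1$. By \cite[Theorem 1]{OkP}, up to terms independent of $q$, the quantum multiplication by $D$ is
\[
\frac{t_1+t_2}{2}\bigg(\sum_{k\geqslant1}k\,\frac{(-q)^k+1}{(-q)^k-1}\,\alpha_{-k}\alpha_k-N\,\frac{(-q)+1}{(-q)-1}\bigg).
\]
The summand indexed by $\mu$ is spanned by the Nakajima class $|\mu\rangle$, on which $\alpha_{-k}\alpha_k$ acts by $km_k(\mu)$. For $m\geqslant 1$, the coefficient of $q^m$ therefore acts on $|\mu\rangle$ by
\[
(t_1+t_2)(-1)^m\bigg(N-\sum_{k|m}k^2m_k(\mu)\bigg).
\]
The equivariant virtual class is $t_1+t_2$ times the reduced class \cite{BMO,OkP}. By the divisor equation, the coefficient of $q^m$ is thus $m(t_1+t_2)Z_{m\ell}$. This proves the formula for $\CC^2$.

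As a symplectic surface, $A$ is locally isomorphic to $\CC^2$ in the analytic topology. Hence, the two Hilbert--Chow morphisms are isomorphic locally on their targets, compatibly with the symplectic forms. This identifies the corresponding open subsets of the spaces of contracted stable maps, along with their reduced obstruction theories. As $z_{m\ell}(\mu)$ is computed in a neighborhood of one fiber, the formula holds for $\Hilb^N(A)$.

Finally, the translation map $K\times A\to\Hilb^N(A)$ is finite \'etale, and the symplectic form pulls back to a sum of forms on the two factors. Genus $0$ maps to $A$ are constant and unobstructed. The two-point cycle of $K\times A$ is thus $Z_{m\ell}\times\Delta_A$, and the scalars on $K$ are the same.
\end{proof}

\begin{theo}\label{theo-exceptional}
For every $m\geqslant 1$, we have on $K$
\[
I(m\ell)=\frac{(-1)^mN^4}{m}\Big(\sigma_1(N)-\sigma_2\big(\gcd(m,N)\big)\Big).
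\]
\end{theo}

\begin{proof}
By \eqref{eq-trace}, we have $I(m\ell)=\sum_{|\mu|=N}z_{m\ell}(\mu)\chi\big(A_0^{(\mu)}\big)$. We conclude with Proposition \ref{prop-scalars-hilb} and~\eqref{eq-euler-sums}.
\end{proof}

\section{Computation of the primitive invariants}

Our goal in this section is to construct the classes $\beta_k$ for $k\geqslant2$ and to compute their invariants. We take for $A$ a product of two elliptic curves, with fiber classes $e$ and $f$. We set
\[
\xi=e+Nf,\qquad H=ke+f,\qquad v_j=(k,\xi,j)\quad\text{for }j\geqslant 0.
\]
For the Mukai pairing $\langle(r,c,a),(r',c',a')\rangle=cc'-ra'-r'a$, we have $v_j^2=2(N-jk)$. Moreover, $\xi\cdot H=1+kN$ is prime to $k$. Hence, every slope semistable sheaf with Mukai vector $v_j$ is slope stable. Let $M_j$ be the moduli space of these sheaves.

\subsection{Recollection on moduli of sheaves}\label{sec-sheaves}

\subsubsection{The Albanese map}

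We refer to \cite[Theorems 0.1 and 0.2, Section 4]{Yos} for the first three facts below, and to \cite{Muk} for the last one.
\begin{enumerate}\itemsep=0pt
\item[(1)] The space $M_j$ is non-empty if and only if $jk\leqslant N$. It is then a smooth projective symplectic variety, deformation equivalent to $\Ahat\times\Hilb^{N-jk}(A)$.
\item[(2)] Let $\Phi$ be the Fourier--Mukai transform. The Albanese map $\mathfrak a(E)=(\det\Phi(E),\det E)$ sends $M_j$ to a torsor under $A\times\Ahat$. It is additive in exact sequences, and $\mathfrak a(\O_x)=(x,0)$. The group $A\times\Ahat$ acts on $M_j$ by translation and tensor product. If $jk<N$, the map $\mathfrak a$ is equivariant with respect to an isogeny of $A\times\Ahat$, and is thus a locally trivial fibration.
\item[(3)] A fiber $X_k$ of $\mathfrak a$ in $M_0$ is deformation equivalent to $K$, and the Mukai homomorphism is an isometry $v_0^\perp\simeq H^2(X_k,\ZZ)$.
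\item[(4)] If $jk=N$, the points of $M_j$ are simple semi-homogeneous vector bundles. They form one orbit under $\Ahat$, and the stabilizer has order $k^2$.
\end{enumerate}

\subsubsection{The Uhlenbeck morphism}

Let $\pi_j\colon M_j\to U_j$ be the Gieseker--Uhlenbeck morphism, where we take $U_j$ to be normal, see \cite{Li} and \cite[Section 8.2]{HL}. It is usually constructed for a fixed determinant, and the action of $\Ahat$ extends it to $M_j$. It sends $E$ to the pair formed by $F=E^{\vee\vee}$ and the cycle of $F/E$. The action of $A\times\Ahat$ and the map $\mathfrak a$ descend to $U_j$.

The strata $S_\mu\subset U_j$ are indexed by the partitions $\mu$ with $(j+|\mu|)k\leqslant N$. A point of $S_\mu$ is a pair $(F,\sum\mu_ix_i)$, where $F\in M_{j+|\mu|}$ is locally free and the $x_i$ are distinct. The fiber over this point is a product of punctual Quot schemes, and the $i$-th factor is irreducible of dimension $k\mu_i-1$ \cite{Bar,EL}. Thus, the fiber has dimension $k|\mu|-l(\mu)$, while $S_\mu$ has codimension $2k|\mu|-2l(\mu)$. As $k\geqslant2$, locally free sheaves are dense, and Section \ref{sec-semismall} applies. Adding cycles gives a finite birational morphism
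\begin{equation}\label{eq-normalization}
U_{j+|\mu|}\times A^{(\mu)}\longrightarrow\overline{S_\mu}.
\end{equation}

The action map $X_k\times\big(A\times\Ahat\big)\to M_0$ is finite \'etale and compatible with $\pi_0$. As in the proof of Proposition \ref{prop-scalars-hilb}, the scalars of a two-point cycle are therefore the same on $X_k$ and on $M_0$.

\subsection{The primitive classes}

A fiber of $\pi_0$ parametrizes quotients $F\to Q$ of finite length, and has a Pl\"ucker embedding given by the line bundle $\det H^0(Q)$. On a curve of Pl\"ucker degree $d$, a class $x\in v_0^\perp$ has degree $\pm d\operatorname{rk}(x)$, where the sign only depends on the convention for the Mukai homomorphism. With this sign, we define
\[
\beta_k=\pm\operatorname{rk}\in\operatorname{Hom}\big(v_0^\perp,\ZZ\big)=H_2(X_k,\ZZ).
\]
Ample classes on the image of $X_k$ in $U_0$ are given by Mukai vectors of rank $0$, namely by Donaldson's determinant bundle. Hence, the curves of class $\beta_k$ are exactly the curves of Pl\"ucker degree $1$ in the fibers of $\pi_0$. We call them \textit{lines}. If $k>N$, there are no lines, and $Z_{\beta_k}=0$.

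\begin{lem}
The class $\beta_k$ is a primitive model of $k\ell$.
\end{lem}

\begin{proof}
It is primitive since $(1,0,0)\in v_0^\perp$ has rank $1$. It has degree $0$ on an ample class if $k>N$, and it is effective otherwise.

Let $v$ be a primitive Mukai vector of square $2N$, and let $u$ be any integral Mukai vector. The restriction of $\langle u,\cdot\rangle$ to $v^\perp$ has square $u^2-\langle u,v\rangle^2/2N$, and its residue is $\pm\langle u,v\rangle\in\ZZ/2N\ZZ$. This identification of the residues is compatible with parallel transport, since the embedding of $H^2$ in the Mukai lattice is a monodromy invariant up to isometry \cite[Section 4]{Wie}.

We apply this to $u=(0,0,1)$. For $v=v_0$, we find that $\beta_k$ has square $-k^2/2N$ and residue $\pm k$. For $v=(1,0,-N)$, we find that $\ell$ has square $-1/2N$ and residue $\pm1$.
\end{proof}

\subsection{The two-point cycle}

We assume that $2\leqslant k\leqslant N$, and work on $M_0$.

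\begin{lem}\label{lem-lines}
We have $Z_{\beta_k}=\St_{(1)}$, where $\St_{(1)}$ is the component over the stratum $S_{(1)}$. It is the only component whose general point is a pair of points lying on a line.
\end{lem}

\begin{proof}
A line in a Grassmannian is a pencil of subspaces. Therefore, a line in a fiber of $\pi_0$ consists of the sheaves $E$ with $E^-\subsetneq E\subsetneq E^+$, where $E^-\subset E^+\subset F$ and $E^+/E^-$ has length $2$. As every subspace of $E^+/E^-$ has to be a submodule, we have $E^+/E^-\simeq\O_x^{\oplus2}$ for some $x\in A$. In particular, if $E\neq E'$ lie on a line, then $(E+E')/E$ has length $1$.

We now look at two general points $E$, $E'$ of a fiber over $S_\mu$.
\begin{itemize}\itemsep=0pt
\item If $\mu$ is empty, the fiber contains no line.
\item If $|\mu|\geqslant2$, then $E+E'=F$. Indeed, this condition is open, and it is satisfied by the subsheaves given near each $x_i$ by $J\oplus\O\oplus\O^{k-2}$ and $\O\oplus J\oplus\O^{k-2}$, where $J$ is an ideal of colength $\mu_i$. Thus, $E$ and $E'$ do not lie on a line.
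\end{itemize}
Hence, $Z_{\beta_k}$ is a multiple of $\St_{(1)}$. The preimage of $S_{(1)}$ is the $\PP^{k-1}$-bundle of quotients $F\to\O_x$. It is embedded in $M_0$, because $F$ and the quotient are recovered from the kernel by taking the double dual, also in families. The multiple is $1$ by Lemma \ref{lem-projective-bundle}.
\end{proof}

\begin{prop}\label{prop-scalars-uhlenbeck}
We have $z_{\beta_k}(\mu)=(-1)^{k-1}k\,m_1(\mu)$.
\end{prop}

\begin{proof}
Let $P^\circ\subset M_0\times(M_1\times A)$ be the set of triples $(E,E^+,x)$ such that $E^+$ is locally free at $x$ and $E$ is the kernel of a surjection $E^+\to\O_x$. Let $P$ be its closure, with projections $p$ to $M_0$ and $q$ to $M_1\times A$. It has dimension $\dim M_0-(k-1)$, and it is a correspondence over $U_0$.

The composition $P\circ P^t$ is a cycle of dimension $\dim M_0$. It is supported on pairs $(E,E')$ of colength one subsheaves of a common $E^+$ at a common point $x$. Either $E$ and $E'$ lie on a line, or they are equal and not locally free. By Lemma \ref{lem-lines}, $P\circ P^t$ is a multiple of $\St_{(1)}$. Over $S_{(1)}$, the map $q$ is smooth and $p$ is an embedding, so that the multiplicity is $1$. Thus, $Z_{\beta_k}=P\circ P^t$.

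Let $y=(F,\sum\mu_ix_i)\in S_\mu$. Its fiber $\pi_0^{-1}(y)$ has dimension $c=k|\mu|-l(\mu)$. Over a small analytic neighborhood of $y$, the correspondence $P$ is a disjoint union of pieces $P_i$, where $x$ is close to $x_i$ on $P_i$. We have there $Z_{\beta_k}=\sum_iP_i\circ P_i^t$. The correspondence $P_i^t$ sends $\big[\pi_0^{-1}(y)\big]$ to a homology class of complex dimension $c-(k-1)$ on
\[
G_i=\pi_1^{-1}\Big(F,\sum_h\mu_hx_h-x_i\Big)\times\{x_i\}.
\]
We have two cases.
\begin{itemize}\itemsep=0pt
\item If $\mu_i\geqslant2$, then $G_i$ has dimension $c-k$. The class vanishes, and $P_i$ does not contribute.
\item If $\mu_i=1$, then $P_i\subset P^\circ$. It is a $\PP^{k-1}$-bundle over an open subset of $M_1\times A$, it is embedded in $M_0$ by $p$, and $\pi_0^{-1}(y)=q^{-1}(G_i)$. As in Lemma \ref{lem-projective-bundle}, its normal bundle is the relative cotangent bundle $\Omega_q$. Therefore,
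\[
P_i\circ P_i^t\big[\pi_0^{-1}(y)\big]=q^*q_*\big(c_{k-1}(\Omega_q)\cap q^*[G_i]\big)=(-1)^{k-1}k\,\big[\pi_0^{-1}(y)\big].
\]
\end{itemize}
Summing over $i$, we get the result.
\end{proof}

\begin{theo}\label{theo-primitive}
For $k\geqslant2$, we have $I(\beta_k)=(-1)^{k-1}N^4/k$ if $k|N$, and $I(\beta_k)=0$ otherwise.
\end{theo}

\begin{proof}
We may assume that $k\leqslant N$. Write $X_k=\mathfrak a^{-1}(a_0)$. By \eqref{eq-normalization} and the additivity of $\mathfrak a$, the closure of the locus indexed by $\mu$ in $\pi_0(X_k)$ is the image of
\[
Y_\mu=\big\{(u,D)\in U_{|\mu|}\times A^{(\mu)}\text{ s.t. }\mathfrak a(u)=a_0+(s_\mu(D),0)\big\}
\]
by a finite birational morphism. Equation \eqref{eq-trace} and Proposition \ref{prop-scalars-uhlenbeck} give
\[
I(\beta_k)=(-1)^{k-1}k\sum_{1\leqslant|\mu|\leqslant N/k}m_1(\mu)\,\chi(Y_\mu).
\]

Let $j=|\mu|$. If $jk<N$, the map $\mathfrak a$ is a locally trivial fibration on $U_j$, by fact (2). Hence, so is $Y_\mu\to A^{(\mu)}$. As the base has quotient singularities, $\chi(Y_\mu)$ is the product of $\chi\big(A^{(\mu)}\big)$ with the value of $\chi$ on a fiber. It vanishes by Lemma \ref{lem-euler}. This settles the case where $k$ does not divide $N$.

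Assume that $jk=N$, so that $U_j=M_j$. Tensoring by $L\in\Ahat$ multiplies the determinant by $L^{\otimes k}$. By fact (4), exactly $k^4/k^2=k^2$ points of $M_j$ have the determinant prescribed by $a_0$. For each of them, $D$ runs through a fiber of $s_\mu$. Thus, $Y_\mu$ is a disjoint union of $k^2$ copies of $A_0^{(\mu)}$. By \eqref{eq-euler-sums}, we get
\[
I(\beta_k)=(-1)^{k-1}k\cdot k^2\cdot j^4=(-1)^{k-1}\frac{N^4}{k}.\qedhere
\]
\end{proof}

\section{Comparison with the multiple cover formula}

\subsection{The defect}

\begin{theo}\label{theo-failure}
For every $m\geqslant1$, we have $m\,I(m\ell)=\sum_{k|m}(-1)^{m+k}k^3I(\beta_k)$. The difference between the two sides of \eqref{eq-MC} for the class $m\ell$ is
\[
I(m\ell)-\sum_{d|m}\frac{(-1)^{m+m/d}}{d}\,I(\beta_{m/d})=\frac{(-1)^{m+1}N^4}{m}\sum_{k|\gcd(m,N)}\big(k^2-1\big).
\]
It vanishes if and only if $\gcd(m,N)=1$.
\end{theo}

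\begin{proof}
By Theorem \ref{theo-exceptional}, we have
\[
m\,I(m\ell)=(-1)^{m+1}I(\ell)+(-1)^{m+1}N^4\sum_{k|\gcd(m,N),\ k\geqslant2}k^2.
\]
By Theorem \ref{theo-primitive}, for $k\geqslant 2$, the number $(-1)^{m+k}k\,I(\beta_k)$ is $(-1)^{m+1}N^4$ if $k|N$, and $0$ otherwise. Both identities follow, setting $k=m/d$ in the second one.
\end{proof}

\begin{expl}
Take $N=3$. The lines of class $\beta_3$ fill $9$ disjoint planes, and $I(\beta_3)=27$. We also have $I(\ell)=-243$. Formula \eqref{eq-MC} predicts $I(3\ell)=27-81=-54$, while the true value is $162$. The counterpart of the $9$ planes in $K$ is formed by the $81$ surfaces of subschemes supported at a single $3$-torsion point.
\end{expl}

\begin{coro}\label{coro-weights}
Let $N\geqslant 3$. There is no function $c$ such that $I(\beta)=\sum_{d|\beta}\varepsilon_d\,c(d)\,I\big((\beta/d)'\big)$ for all curve classes on all varieties of generalized Kummer type of dimension $2N-2$.
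\end{coro}

\begin{proof}
On $X_N$, the morphism $\pi_0$ only contracts finitely many copies of $\PP^{N-1}$. By Lemma \ref{lem-projective-bundle}, we have $I(d\beta_N)=(-1)^{N(d-1)}I(\beta_N)/d$, and $I(\beta_N)\neq0$. For $i\geqslant2$, the class $\beta_{iN}$ is a primitive model of $i\beta_N$, and $I(\beta_{iN})=0$. The formula for $d\beta_N$ thus forces $c(d)=1/d$, contradicting Theorem~\ref{theo-failure}.
\end{proof}

\subsection{The invariant cohomology}

The varieties $X_k$ and $K$ are Albanese fibers of $M_0$ and of $\Ahat\times\Hilb^N(A)$ respectively. Let $X\subset M$ be one of these pairs, and let $H^\bullet(X)^\inv$ be the image of the restriction map in rational cohomology. The variety $M$ is the quotient of $X\times\big(A\times\Ahat\big)$ by a finite group, which acts on the second factor by translations. Therefore,
\begin{equation}\label{eq-kunneth}
H^\bullet(M,\QQ)=H^\bullet(X)^\inv\otimes H^\bullet\big(A\times\Ahat,\QQ\big),
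\end{equation}
and the two-point cycles act through the first factor.

\begin{theo}\label{theo-invariant}
For every $m\geqslant1$, we have
\[
m\,I^\inv(m\ell)=\sum_{k|m}(-1)^{m+k}\,k\,I^\inv(\beta_k).
\]
\end{theo}

\begin{proof}
For $k\geqslant2$, let $R_k$ be the operator acting by $(-1)^{k-1}k\,m_k(\mu)$ on the summands of $H^\bullet(K,\QQ)$ indexed by $\mu$. Proposition \ref{prop-scalars-hilb} can be rewritten as
\[
m\,Z_{m\ell}=(-1)^{m+1}Z_\ell+\sum_{k|m,\ k\geqslant2}(-1)^{m+k}k\,R_k.
\]
It suffices to show that $R_k$ on $H^\bullet(K)^\inv$ and $Z_{\beta_k}$ on $H^\bullet(X_k)^\inv$ have the same eigenvalues, with the same multiplicities in each degree. By \eqref{eq-kunneth}, we may compare them on $\Ahat\times\Hilb^N(A)$ and $M_0$ instead.

Let $\mathsf p(Y)=t^{-\dim Y}\sum_i\dim IH^i(Y)\,t^i$. We set
\[
\mathsf q_j=\sum_{m_1(\mu)=0}\mathsf p(U_{j+|\mu|})\,\mathsf p\big(A^{(\mu)}\big),\qquad
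\mathsf q'_j=\mathsf p\big(\Ahat\big)\sum_{\substack{|\mu|=N-jk\\ m_k(\mu)=0}}\mathsf p\big(A^{(\mu)}\big).
\]
Both vanish when $jk>N$. We group the summands of \eqref{eq-decomposition} according to the value of $m_1$ for $M_j$, and to the value of $m_k$ for the Hilbert scheme. We get
\[
\mathsf p(M_j)=\sum_{b\geqslant0}\mathsf q_{j+b}\,\mathsf p\big(\Sym^bA\big),\qquad
\mathsf p\big(\Ahat\times\Hilb^{N-jk}(A)\big)=\sum_{b\geqslant0}\mathsf q'_{j+b}\,\mathsf p\big(\Sym^bA\big).
\]
The left-hand sides are equal by fact (1) from Section \ref{sec-sheaves}. By descending induction, $\mathsf q_j=\mathsf q'_j$ for all $j$. By Proposition \ref{prop-scalars-uhlenbeck}, the terms indexed by $b$ in the two sums for $j=0$ describe the eigenspaces of $Z_{\beta_k}$ and $R_k$ for the eigenvalue $(-1)^{k-1}kb$. They agree, which finishes the proof.
\end{proof}

\section{O'Grady sixfolds}

\subsection{Recollection on O'Grady's resolution}

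Let $(A,\theta)$ be a principally polarized abelian surface of Picard rank $1$. We set $w=(0,\theta,0)$ and $v=2w$. Let $Y$ be a fiber of $\mathfrak a$ in the moduli space of semistable sheaves with Mukai vector $v$, and let $\pi\colon X\to Y$ be its symplectic resolution. We use the following facts, see \cite{LS,MRS,PR1,PR2}.
\begin{itemize}\itemsep=0pt
\item The variety $X$ is of $OG6$ type.
\item The singular locus $\Sigma\subset Y$ consists of the sums of two stable sheaves with Mukai vector $w$. It is isomorphic to $\big(A\times\Ahat\big)/{\pm1}$, so that $\chi(\Sigma)=128$.
\item The morphism $\pi$ is a $\PP^1$-bundle over the smooth locus of $\Sigma$. The fiber over each of the $256$ singular points of $\Sigma$ is a smooth quadric threefold $Q_i$. The $2$-torsion subgroup of $A\times\Ahat$ acts on $X$ and permutes the $Q_i$ transitively.
\item We have an orthogonal decomposition $H^2(X,\ZZ)=v^\perp\oplus\ZZ\delta$, where $2\delta$ is the exceptional divisor and $\delta^2=-2$.
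\end{itemize}
In particular, Section \ref{sec-semismall} applies. We now denote by $\ell$ the class of a fiber of the $\PP^1$-bundle. It vanishes on $v^\perp$ and satisfies $\delta\cdot\ell=-1$. Hence, $\ell$ is primitive, while $2\ell=(\delta,\cdot)$ has square $-2$ and residue $0$.

\subsection{The exceptional class and its double}

\begin{lem}\label{lem-OG6-exceptional}
The numbers $I(\ell)$ and $2I(2\ell)$ are integers divisible by $256$.
\end{lem}

\begin{proof}
A contracted curve has class a positive multiple of $\ell$. Thus, a curve of class $m\ell$ in $Q_i$ has degree at most $m$. Two general points of $Q_i$ do not lie on a line, and a stable map of degree $2$ through them has no automorphisms. Hence, the coefficient of $Q_i\times Q_i$ is $0$ in $Z_\ell$, and is an integer $b$ in $Z_{2\ell}$. By transitivity, $b$ does not depend on $i$. Using Lemma \ref{lem-projective-bundle} with $r=1$, we get
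\[
Z_\ell=\St_\Sigma,\qquad 2Z_{2\ell}=\St_\Sigma+2b\sum_i\,[Q_i\times Q_i].
\]
Both cycles act by $0$ on the summand of the open stratum, and by $-2$ on the summand of $\Sigma$. Being integral, each of them acts on $[Q_i]$ by an integer $z$, which is again independent of $i$. By \eqref{eq-trace}, its supertrace is $-2\cdot128+256z$.
\end{proof}

\subsection{A primitive model}

Let $L_1$ and $L_2$ be line bundles of classes $-\theta$ and $\theta$. The cokernels of the non-zero maps $L_1\to L_2$ have Mukai vector $v$. They are parametrized by the linear system $\big|L_2\otimes L_1^{-1}\big|\simeq\PP^3$.

\begin{lem}\label{lem-OG6-primitive}
These sheaves are stable, and those lying in $Y$ form $16$ disjoint copies of $\PP^3$ in $X$. Their lines all have the same class $\beta$, which is a primitive model of $2\ell$, and $I(\beta)=-64$.
\end{lem}

\begin{proof}
We use the Bridgeland stability conditions $\tau_t$, for $t>0$, obtained by tilting at slope $0$ \cite{Bri}. The central charge of $(r,c\theta,a)$ is $t^2r-a+2tc\sqrt{-1}$. For $t$ large, the $\tau_t$-semistable objects of class $v$ are the semistable sheaves.

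A strictly $\tau_t$-semistable object of class $v$ has two stable factors. Their classes are $(r,\theta,a)$ and $(-r,\theta,-a)$, with $a=t^2r$. As stable objects have non-negative Mukai square, we have $ra\leqslant1$, and only two cases are possible.
\begin{itemize}\itemsep=0pt
\item We have $r=a=0$. A stable object with $c=1$ remains stable for all $t$, so that the factors are stable sheaves of class $w$.
\item We have $t=1$ and $r=a=\pm1$. A stable object with isotropic Mukai vector is a shift of a semi-homogeneous sheaf, see \cite[Section 15]{Bri} and \cite{Muk}. The factors are thus of the form $L_2$ and $L_1[1]$.
\end{itemize}
In particular, stability does not change for $t>1$, and semistable sheaves are $\tau_1$-semistable. For $t>1$, the phase of $L_2$ is smaller than that of $L_1[1]$. Hence, the non-trivial extensions of $L_1[1]$ by $L_2$, which are our cokernels, are stable. They are the only sheaves with these factors.

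Each $\PP^3$ is embedded in the moduli space, since a cokernel determines its support, and it lies in a fiber of $\mathfrak a$. The condition that it lies in $Y$ first fixes $L_2\otimes L_1^{-1}$. It remains to tensor both line bundles by some $L\in\Ahat$. This translates $\det\Phi(L_2)\otimes\det\Phi(L_1)^{-1}$ by $L$, and the class of the latter is $-2$ times a principal polarization. There are therefore $2^4=16$ solutions. The resulting copies of $\PP^3$ are disjoint, since their $\tau_1$-stable factors differ. They avoid $\Sigma$, and so lift to $X$.

A line in any of them has degree $0$ on $\delta$, and degree $\pm\langle x,(1,\theta,1)\rangle$ on $x\in v^\perp$. We have $(1,\theta,1)=w+\rho$, where $\rho=(1,0,1)\in v^\perp$. Hence, $\beta=\pm(\rho,\cdot)$ has square $-2$ and residue $0$. It is primitive since it has degree $\pm1$ on $(0,0,1)\in v^\perp$.

By the positivity lemma of Bayer and Macr\`i \cite{BM}, $\tau_1$ defines a nef class on $Y$, which has degree $0$ on a curve exactly when the general points of the curve have the same $\tau_1$-stable factors. In particular, its pullback to $X$ has degree $0$ on $\beta$. By the above list, each component of a curve of class $\beta$ either lies in one of the $16$ copies of $\PP^3$ or is contracted by $\pi$. These loci are disjoint, and $\beta$ is not a contracted class. A connected curve of class $\beta$ is thus a line in one of the $\PP^3$. By Lemma \ref{lem-projective-bundle}, whose proof only uses a neighborhood of the projective bundle, each copy contributes $[\PP^3\times\PP^3]$ to $Z_\beta$, and $-4$ to $I(\beta)$.
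\end{proof}

\begin{theo}\label{theo-OG6}
Formula \eqref{eq-MC} fails for the class $2\ell$ on $X$, for every choice of signs $\varepsilon_1,\varepsilon_2\in\{\pm1\}$.
\end{theo}

\begin{proof}
The formula would give $2I(2\ell)-\varepsilon_2I(\ell)=2\varepsilon_1I(\beta)$. The left-hand side is divisible by $256$ by Lemma \ref{lem-OG6-exceptional}, while the right-hand side is $\pm128$ by Lemma \ref{lem-OG6-primitive}.
\end{proof}

\end{document}
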